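\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Map}{\textup{Map}}
\newcommand{\sma}{\wedge}
\newcommand{\ra}{\longrightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\bq}{\mathbf q}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[Cyclotomic duality for $THH(DX)$]{A short proof of the cyclotomic duality between $THH(DX)$ and the free loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich proved that for a finite simply-connected complex $X$, the functional dual of $THH(DX)$ is equivalent to $\Sigma^\infty_+ LX$ as a cyclotomic spectrum. We give a short proof. The cyclotomic structures are compared by evaluating them on labeled configurations in the circle, and the equivalence is proved for each $C_n$ by cutting the circle into arcs. The nonequivariant duality is not assumed, and comes out as the case $n=1$.
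\end{abstract}

\maketitle
\tableofcontents
\parskip 1.5ex

\section{Introduction.}

The topological Hochschild homology $THH(R)$ of a ring spectrum is assembled from copies of $R$ placed around a circle. Rotations of the circle act on it, and the finite covers of the circle give it a \emph{cyclotomic structure}. This is the input to topological cyclic homology, and so to trace methods in algebraic $K$-theory \cite{BHM}. The suspension spectrum of a free loop space $LX=\Map(S^1,X)$ is cyclotomic for the same reasons.

These two examples are dual to each other when $R$ is the ring $DX=F(X_+,\Sph)$ and $X$ is finite and simply-connected. The algebraic prototype is Jones's computation of the Hochschild homology of cochains \cite{Jones}. For spectra, evaluating functions on $X$ along a loop gives a map
\begin{equation}\label{eq:lambda}
\lambda\colon \Sigma^\infty_+ LX \ra D(THH(DX)).
\end{equation}
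The observation that this is a nonequivariant equivalence is attributed to Cohen in \cite{Mal}. Kuhn deduced a more general statement \cite{Kuhn} from the convergence of Arone's tower \cite{Arone}, and there are further generalizations by Campbell \cite{Campbell} and by Ayala and Francis \cite{AF}. Our subject is the following refinement, due to Malkiewich.

\begin{thm}[{\cite[Thm 1.1]{Mal}}]\label{main}
Let $X$ be a finite simply-connected CW complex. Then $D(THH(DX))$ is cyclotomic, and $\lambda$ is an equivalence of cyclotomic spectra. In particular, for every $n\geq 1$ it gives equivalences of derived fixed points
\[ \Phi^{C_n}\Sigma^\infty_+ LX \simeq \Phi^{C_n}D(THH(DX)), \qquad
[\Sigma^\infty_+ LX]^{C_n} \simeq [D(THH(DX))]^{C_n}. \]
\end{thm}

As in \cite{Mal}, one may combine this with the classical cyclotomic equivalence $THH(\Sigma^\infty_+\Omega X)\simeq\Sigma^\infty_+LX$ of \cite{BHM,HM}. We also recover the two general statements that accompany the theorem there: the dual of $THH(R)$ is pre-cyclotomic for every $R$, and $\lambda$ commutes strictly with the structure maps for every $X$.

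The original proof, which is the only one we know of, has four steps. A rigidity theorem for geometric fixed points shows that the structure maps on the dual are compatible. These maps are rewritten in terms of cocyclic spectra, in order to compare them with those of $\Sigma^\infty_+LX$. The dual is shown to be cyclotomic by moving geometric fixed points past an inverse limit. Finally, Kuhn's theorem supplies the underlying equivalence.

We replace the first two steps by two one-line calculations, and the last two by a direct proof that $\lambda$ is a $C_n$-equivalence. The idea is that $\lambda$ makes sense with any union of arcs in place of the circle. Once an orbit of arcs is deleted, what remains contracts to a finite free $C_n$-set, and there $\lambda$ is a norm of ordinary Spanier--Whitehead duality. Deleting $k$ orbits in all possible combinations gives a map of $k$-cubes that is an equivalence everywhere except possibly at the initial vertex. The total fibers of both cubes have no homotopy below degree $k-1$, so neither does the cofiber of $\lambda$. But $k$ is arbitrary. The dual is then cyclotomic simply because $\Sigma^\infty_+LX$ is.

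Several ingredients are borrowed. The structure maps on the dual are Malkiewich's, and Lemma \ref{dual_cube} is a variant of his estimate on skeleta \cite[\S 5.2]{Mal}. The maps $\gamma_n$ on $THH$ are those of Angeltveit, Blumberg, Gerhardt, Hill, Lawson, and Mandell \cite{ABGHLM}. Labeled configurations go back to McCord \cite{McCord} and were applied to $DX$ by Kuhn, and the levelwise description of cyclotomic structures follows Hesselholt and Madsen \cite{HM}. Estimating a cube formed by deleting disjoint pieces is the usual way to prove convergence in the calculus of functors \cite{Goo,GW}, whose relation to Poincar\'e/Koszul duality is developed in \cite{AF}.

Section \ref{sec:review} recalls the general facts we use. Section \ref{sec:bar} constructs $\lambda$ as a map of pre-cyclotomic spectra, and section \ref{sec:duality} proves that it is an equivalence. No result of \cite{Mal} or \cite{Kuhn} is used.

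\section{Review of equivariant and cyclotomic spectra.}\label{sec:review}

Spaces are compactly generated and weak Hausdorff. An orthogonal spectrum is a based continuous functor on the category $\mathscr J$ of finite-dimensional inner product spaces, where $\mathscr J(V,W)$ is the Thom space of isometric embeddings $V\to W$ equipped with a vector orthogonal to the image \cite{MM}. A point of the function spectrum $F(E,Y)$ at level $V$ is a natural family of maps $\phi\colon E(U)\to Y(V\oplus U)$.

A $G$-spectrum is an orthogonal spectrum with a $G$-action, and equivalences of $G$-spectra are the genuine ones. When $V$ is a representation of $H\leq G$, the notation $E(V)^H$ refers to the diagonal action.

\subsection{Finite groups, norms, and connectivity.}

For finite $G$ we use the monoidal stable model structure of \cite[\S 1.2]{DHLPS}. Its cells are $G_+\sma_H F_VD^d_+$, for $H\leq G$ and $V$ an $H$-representation. Its fibrant objects are those $E$ for which $E(V)^H\to(\Omega^WE(V\oplus W))^H$ is a weak equivalence for all $H$ and all $H$-representations $V,W$. We write $DE$ for the derived dual of $E$.

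The derived geometric fixed point functors $\Phi^H$ are exact, jointly detect equivalences, and take $\Sigma^\infty_+A$ to $\Sigma^\infty_+A^H$ \cite[\S 2.5]{HHR}. The \emph{norm} of an orthogonal spectrum $E$ is $N^HE=E^{\sma H}$, with $H$ permuting the factors.

\begin{prop}[{\cite[App.~B]{HHR}; see also \cite[\S 2]{ABGHLM}}]\label{norm}
Let $H$ be a finite group.
\begin{enumerate}
\item If $i$ is a cofibration of orthogonal spectra, then its $H$-indexed pushout-product $i^{\square H}$ is a cofibration of $H$-spectra.
\item For cofibrant $E$ and $K\leq H$ there is a natural equivalence $\Phi^KN^HE\simeq E^{\sma[H:K]}$.
\end{enumerate}
\end{prop}

(The cells in \cite{HHR} are positive, but these two cell inductions make no use of positivity.) It follows that $N^H$ preserves cofibrant objects and the equivalences between them. It therefore induces a strong symmetric monoidal functor on homotopy categories, and so it takes duality pairings to duality pairings.

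Call a $G$-spectrum $E$ \emph{$k$-connective} if $\pi_i^HE=0$ for all $i<k$ and $H\leq G$. The following is standard.

\begin{lem}\label{connective}
If $\Phi^HE$ is $k$-connective for all $H\leq G$, then $E$ is $k$-connective. In particular, derived norms preserve $k$-connectivity for $k\geq0$.
\end{lem}

\begin{proof}
Induct on $|H|$, using the isotropy separation sequence of derived fixed points
\[ (E\mc P_+\sma E)^H\ra E^H\ra\Phi^HE. \]
The first term is built from the spectra $\Sigma^dE^K$ with $d\geq0$ and $K$ a proper subgroup of $H$. The last claim follows from Proposition \ref{norm}(2).
\end{proof}

\subsection{Cyclotomic structures.}

Let $S^1=\R/\Z$, and let $E$ be an $S^1$-spectrum. For a $C_n$-representation $V$, we give $V^{C_n}$ the inner product of $V$ divided by $n$. The point-set geometric fixed points $\Phi^{C_n}E$ are the left Kan extension of $V\mapsto E(V)^{C_n}$ along $V\mapsto V^{C_n}$ \cite[V.4]{MM}. In other words, there are maps
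\[ E(V)^{C_n}\ra(\Phi^{C_n}E)(V^{C_n}),\qquad x\mapsto[x], \]
which are universal subject to the rule
\begin{equation}\label{eq:kan}
[\theta x]=\theta^{C_n}[x]\qquad\text{for }\theta\in\mathscr J(V,W)^{C_n}.
\end{equation}
We write $\Phi_nE$ for this spectrum with the circle acting through $S^1\cong S^1/C_n$, so that $s\cdot[x]=[\frac sn\cdot x]$. In this notation the lax monoidal structure of $\Phi_n$ is $[x]\sma[y]\mapsto[x\sma y]$, and the iteration map $\Phi_{mn}E\to\Phi_m\Phi_nE$ of \cite[\S 2]{BM} is $[x]\mapsto[[x]]$.

\begin{rmk}
In \cite{MM}, $V$ runs only over restrictions of $S^1$-representations. The Kan extension is the same, because every $V$ embeds in such a representation with no new $C_n$-fixed vectors (add a second copy of the complement of $V^{C_n}$), and any two such embeddings become equal after further ones.

Dividing the inner product by $n$ only rescales the suspension coordinates, and has no effect on homotopy types. It makes the diagonal $U\to(U^n)^{C_n}$ an isometry, and we use this to identify the two spaces. This normalization is often left tacit, but it is needed for the norm diagonal to be a strict map of spectra; compare \cite{Schwede}.
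\end{rmk}

\begin{df}[{\cite[\S 4]{BM}}]
A \emph{pre-cyclotomic spectrum} is an $S^1$-spectrum $E$ with $S^1$-maps $\Phi_nE\to E$ for $n\geq1$, written $[x]\mapsto c_n(x)$, such that
\[ c_m(c_n(x))=c_{mn}(x)\qquad\text{for all }x\in E(V)^{C_{mn}}. \]
An \emph{$\mc F$-equivalence} is an $S^1$-map that is an equivalence of $C_n$-spectra for all $n$. We say $E$ is \emph{cyclotomic} if the structure maps become $\mc F$-equivalences when $\Phi_n$ is left-derived. An equivalence of cyclotomic spectra is an $\mc F$-equivalence commuting with the $c_n$.
\end{df}

The derived functors satisfy $\Phi_m\Phi_n\simeq\Phi_{mn}$, so they preserve $\mc F$-equivalences. Hence if a map of pre-cyclotomic spectra is an $\mc F$-equivalence and its source is cyclotomic, then so is its target.

\begin{ex}\label{loops}
Let $S^1$ act on $LX$ by $(s\cdot\ell)(t)=\ell(t-s)$. A loop fixed by $C_n$ has the form $\ell_n(t)=\ell(nt)$ for a unique loop $\ell$. The formula
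\[ c_n(v\sma\ell_n)=v\sma\ell,\qquad v\in S^{V^{C_n}}, \]
is the usual cyclotomic structure on $\Sigma^\infty_+LX$. When $X$ is a point, it is the one on $\Sph$.
\end{ex}

To form duals, we fix an $\mc F$-equivalence of pre-cyclotomic spectra $\Sph\to f\Sph$ whose target is fibrant as a $C_n$-spectrum for every $n$. Any choice will do, and the classical one is explicit (cf.\ \cite{HM,RV}).

\begin{ex}
Let $\C(a)$ be the character of weight $a$, and let $\mc U=\bigoplus_{a\in\Z}\C(a)^\infty$. Set
\[ f\Sph(V)=\colim_{W\subset\mc U}\Map_*(S^W,S^{W\oplus V}), \]
where $W$ runs over the finite-dimensional subrepresentations and $S^1$ acts by conjugation. Since $\mc U$ is a complete $C_n$-universe, this is a fibrant replacement of $\Sph$ for each $C_n$. Define $c_n$ by restricting a $C_n$-map to fixed points, and identifying $\mc U^{C_n}$ with $\mc U$ by renaming $\C(na)$ as $\C(a)$. Doing this for $n$ and then for $m$ is the same as doing it for $mn$.
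\end{ex}

\section{The cyclic bar construction and its dual.}\label{sec:bar}

Everything in this section holds on the point-set level, with no cofibrancy or finiteness assumptions.

\subsection{Labeled configurations.}

Let $R$ be an orthogonal ring spectrum, and let $T=THH(R)$ be the realization of the cyclic spectrum $[q]\mapsto R^{\sma(q+1)}$. A \emph{configuration} is a nonempty word
\[ x=(t_1,r_1)\cdots(t_j,r_j),\qquad t_1\leq\dots\leq t_j\leq t_1+1\text{ in }\R,\quad r_i\in R(U_i). \]
It represents a point of $T(U)$, where $U=U_1\oplus\dots\oplus U_j$, subject to three relations:
\begin{itemize}
\item[(a)] adjacent letters $(t,r)(t,r')$ may be replaced by $(t,rr')$;
\item[(b)] if $j>1$, a letter labeled by the unit $1\in R(0)$ may be deleted;
\item[(c)] the first letter may be moved to the end as $(t_1+1,r_1)$, with the summands of $U$ reordered to match.
\end{itemize}
A map out of $T$ is the same as a continuous based formula on configurations that is natural in each $U_i\in\mathscr J$ and respects (a)--(c). Indeed, the tuples $(t_1,\dots,t_j)$ modulo integer translation form the standard cyclic simplex $S^1\times\Delta^{j-1}$, so this is the usual presentation of a cyclic realization \cite{DHK,Jones}, combined with the universal property of the smash product. The circle acts by translating the $t_i$.

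We can pull a configuration $x$ back along the $n$-fold cover of the circle. Let $x_a$ be the word obtained by replacing each $t_i$ with $(t_i+a)/n$, and put
\[ x^{(n)}=x_0x_1\cdots x_{n-1}. \]
This represents a point of $T(U^n)$. Since $((t+a)/m+b)/n=(t+a+mb)/mn$, we have an equality of words
\begin{equation}\label{eq:covers}
(x^{(m)})^{(n)}=x^{(mn)}.
\end{equation}
Let the generator $1/n$ of $C_n$ act on $U^n$ by sending the $a$th copy of $U$ to the $(a+1)$st.

\begin{lem}\label{gamma}
The point $x^{(n)}\in T(U^n)$ is $C_n$-fixed, and $\gamma_n(x)=[x^{(n)}]$ defines a map of $S^1$-spectra $\gamma_n\colon T\to\Phi_nT$.
\end{lem}

\begin{proof}
Translation by $1/n$ takes $x^{(n)}$ to $x_1\cdots x_n$. By (c), this is $x^{(n)}$ with the first copy of $U$ moved to the end, which the action on $U^n$ undoes. So $x^{(n)}$ is fixed.

The formula for $\gamma_n$ is continuous and respects (a) and (b). If $\theta$ is a sum of morphisms $U_i\to U_i'$ in $\mathscr J$, then $(\theta x)^{(n)}=\theta^{\oplus n}x^{(n)}$ and $(\theta^{\oplus n})^{C_n}=\theta$. So naturality follows from \eqref{eq:kan}.

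Now let $x'$ be obtained from $x$ by (c), with reordering $\tau\colon U\to U'$. Then $x'^{(n)}$ is obtained from $x^{(n)}$ by one application of (c). The corresponding reordering $\theta\colon U^n\to U'^n$ moves each $U_1$ from copy $a$ to copy $a-1$ mod $n$, and leaves the other summands in their own copies. It is $C_n$-equivariant and $\theta^{C_n}=\tau$. So $[x'^{(n)}]=\tau[x^{(n)}]$, again by \eqref{eq:kan}.

Finally, $\gamma_n$ is equivariant because $(s\cdot x)^{(n)}=\frac sn\cdot x^{(n)}$.
\end{proof}

The formula repeats the labels $n$ times and then spreads the copies around the circle. It is thus the norm diagonal followed by the edgewise subdivision homeomorphism, which is how $\gamma_n$ is defined in \cite{ABGHLM} and \cite{Mal}.

\subsection{The dual and the evaluation map.}

Let $Y$ be pre-cyclotomic. Following \cite[\S 5.1]{Mal}, we give $F(T,Y)$ the structure maps
\[ \Phi_nF(T,Y)\ra F(\Phi_nT,\Phi_nY)\xrightarrow{F(\gamma_n,c_n)}F(T,Y). \]
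The first arrow comes from the lax monoidal structure, and sends $[\phi]$ to the map $[y]\mapsto[\phi(y)]$. Both arrows are $S^1$-maps, and their composite is
\begin{equation}\label{eq:dual}
(c_n\phi)(x)=c_n\bigl(\phi(x^{(n)})\bigr).
\end{equation}

\begin{prop}
These maps make $F(T,Y)$ pre-cyclotomic, naturally in $R$ and $Y$.
\end{prop}

\begin{proof}
For $\phi$ fixed by $C_{mn}$ and any configuration $x$, equations \eqref{eq:covers} and \eqref{eq:dual} give
\[ (c_mc_n\phi)(x)=c_mc_n\bigl(\phi((x^{(m)})^{(n)})\bigr)=c_{mn}\bigl(\phi(x^{(mn)})\bigr)=(c_{mn}\phi)(x). \]
Naturality is visible in \eqref{eq:dual}.
\end{proof}

Now let $X$ be any space and $R\to DX$ any map of ring spectra. Each $r\in R(U)$ then determines a function $X\to S^U$. For a loop $\ell$ and a configuration $x$, set
\begin{equation}\label{eq:pairing}
\langle\ell,x\rangle=r_1(\ell(t_1))\sma\dots\sma r_j(\ell(t_j))\in S^U.
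\end{equation}
This respects (a)--(c) because the product in $DX$ is pointwise, and it satisfies $\langle s\cdot\ell,s\cdot x\rangle=\langle\ell,x\rangle$. So $v\sma\ell\mapsto v\sma\langle\ell,-\rangle$ defines a natural map of $S^1$-spectra
\[ \lambda\colon\Sigma^\infty_+LX\ra F(T,\Sph)\ra F(T,f\Sph). \]
When $R$ is a cofibrant replacement of $DX$, this is the map \eqref{eq:lambda}. On configurations with $t_1=0$ it is the formula used in \cite[\S 5.2]{Mal}.

\begin{prop}\label{precyclotomic}
The map $\lambda$ is a map of pre-cyclotomic spectra.
\end{prop}

\begin{proof}
It suffices to consider the first arrow. Since $\ell_n((t+a)/n)=\ell(t)$, we have
\[ c_n\bigl(v\sma\langle\ell_n,x^{(n)}\rangle\bigr)=c_n\bigl(v\sma\langle\ell,x\rangle^{\sma n}\bigr)=v\sma\langle\ell,x\rangle. \]
By \eqref{eq:dual} and Example \ref{loops}, this says that $c_n\lambda=\lambda c_n$.
\end{proof}

\section{The equivariant duality.}\label{sec:duality}

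From now on $X$ is a finite simply-connected CW complex, and $R\to DX$ is an equivalence of ring spectra such that the unit $\eta\colon\Sph\to R$ is a cofibration of spectra. Every cofibrant replacement in rings has this property \cite[12.1]{MMSS}. Since $X$ is finite, evaluation
\[ \epsilon\colon\Sigma^\infty_+X\sma R\ra\Sph \]
is a duality pairing in the homotopy category. The dual of $\overline R=R/\Sph$ is therefore the fiber of $\Sigma^\infty_+X\to\Sph$, which is $2$-connective.

\subsection{Cutting the circle into arcs.}

Fix $G=C_n$ and an integer $k\geq1$. Divide the circle into $nk$ equal arcs, and give the $e$th arc the \emph{color} $e$ mod $k$. The action of $G$ preserves colors. We begin by decomposing $T$ according to the number $q_e$ of letters in the interior of each arc. Put
\[ B_q=R\sma(\Sigma\overline R)^{\sma q}. \]
This spectrum is cofibrant and dualizable, and its dual is $q$-connective.

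\begin{prop}\label{pieces}
The spectrum $T$ is built by attaching one piece for each tuple $\bq=(q_1,\dots,q_{nk})$ of nonnegative integers, in order of total degree. Each piece is attached to pieces that precede it in the product order, and $G$ permutes the pieces. If $\bq$ has stabilizer $H$ and $p=nk/|H|$, then attaching its orbit is a cofibration of $G$-spectra with cofiber
\[ G_+\sma_HN^H(B_{q_1}\sma\dots\sma B_{q_p}). \]
\end{prop}

\begin{proof}
Consider the $nk$-fold simplicial spectrum
\[ M_\bq=\bigwedge_{e=1}^{nk}\bigl(R\sma R^{\sma q_e}\bigr). \]
In the $e$th direction it is a two-sided bar construction, whose end terms are the first factors of blocks $e$ and $e+1$ mod $nk$. Its diagonal is the $nk$-fold edgewise subdivision of the cyclic bar construction, so $|M|\cong T$ by \cite[1.1]{BHM}. This isomorphism puts the first label of block $e$ at the initial vertex of arc $e$, and uses the coordinates of $\Delta^{q_e}$ to place the other $q_e$ labels along that arc. In particular, $G$ acts by shifting the blocks through multiples of $k$.

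The degeneracies insert units, so the latching maps are pushout-products of copies of $\eta$. The skeletal filtration of $|M|$ therefore attaches the $\bq$th piece by a pushout of $i_{q_1}\pp\cdots\pp i_{q_{nk}}$, where
\[ i_q=(*\to R)\pp\eta^{\square q}\pp(\partial\Delta^q_+\to\Delta^q_+) \]
is a cofibration with cofiber $B_q$. If $\bq$ has stabilizer $H$, then it repeats with period $p$, and its orbit is attached by a pushout of
\[ G_+\sma_H(i_{q_1}\pp\cdots\pp i_{q_p})^{\square H}. \]
This is a cofibration by Proposition \ref{norm}(1), and it has the stated cofiber.
\end{proof}

In particular $T$ is a cofibrant $G$-spectrum, so $F(T,f\Sph)$ is its derived dual.

For a set of colors $S\subseteq\Z/k$, let $A_S\subseteq S^1$ be the union of all the vertices and of the arcs with colors in $S$. Say that $\bq$ \emph{uses} a color if $q_e>0$ for some arc $e$ of that color. Let $T_S\subseteq T$ be the union of the pieces that use only colors in $S$. This is the realization of $M$ with $q_e$ held at $0$ for the omitted arcs, and by (a)--(c) it is the subspectrum generated by the configurations lying in $A_S$. Formula \eqref{eq:pairing} defines $G$-maps
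\[ \lambda_S\colon\Sigma^\infty_+\Map(A_S,X)\ra F(T_S,f\Sph). \]
They commute with restriction to smaller $S$, so they form a map of $k$-cubes. At the initial vertex $S=\Z/k$ this map is $\lambda$.

\begin{lem}\label{proper}
If $S\neq\Z/k$, then $\lambda_S$ is an equivalence of $G$-spectra.
\end{lem}

\begin{proof}
The components of $A_S$ are closed intervals, some of which may be points. Their initial points form a finite free $G$-set $A'$, say with $j$ orbits. Shrink each interval linearly to its initial point while stretching the gap that follows it. This is a homotopy through monotone degree-one $G$-maps of the circle, and it restricts to a deformation retraction of $A_S$ onto $A'$.

Applying the homotopy to the positions $t_i$ respects (a)--(c). So it gives a $G$-homotopy on $T$, which restricts to a deformation retraction of $T_S$ onto its subspectrum $R^{\sma A'}$. Restriction to $A'$ therefore identifies $\lambda_S$, up to $G$-homotopy equivalence, with
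\[ \Sigma^\infty_+\Map(A',X)\ra F(R^{\sma A'},f\Sph). \]
By \eqref{eq:pairing}, this is the derived adjoint of
\[ N^G(\epsilon^{\sma j})\colon N^G(\Sigma^\infty_+X^j)\sma N^G(R^{\sma j})\ra\Sph. \]
The norm of a duality pairing is a duality pairing, so the adjoint is an equivalence.
\end{proof}

\subsection{The connectivity of the two cubes.}

The \emph{total fiber} of a cube $S\mapsto Z_S$ of $G$-spectra is the homotopy fiber of
\[ Z_{\Z/k}\ra\holim_{S\neq\Z/k}Z_S. \]
It can be computed by taking fibers in one direction at a time. So it commutes with exact functors and with homotopy colimits, and it preserves cofiber sequences of cubes.

\begin{lem}\label{loop_cube}
The total fiber of $S\mapsto\Sigma^\infty_+\Map(A_S,X)$ is $k$-connective.
\end{lem}

\begin{proof}
By Lemma \ref{connective}, it suffices to check this after applying $\Phi^H$ for each $H\leq G$. The result is the nonequivariant cube $\Sigma^\infty_+\Map(A_S/H,X)$.

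Restriction to the vertices makes the spaces $\Map(A_S/H,X)$ into a cube of fibrations over the single base $\Map(A_\emptyset/H,X)$. The fiber over a point $b$ is $\prod_{i\in S}P_i(b)$, where $P_i(b)$ is the space of extensions of $b$ over the arcs of color $i$. This is a product of spaces of paths with fixed endpoints, so it is nonempty and path-connected because $X$ is simply-connected. Hence the fiber of $\Sigma^\infty_+P_i(b)\to\Sph$ is $1$-connective.

The cube $S\mapsto\Sigma^\infty_+\prod_{i\in S}P_i(b)$ is the smash product of these $k$ arrows. Its total fiber is the smash product of their fibers, which is $k$-connective. Finally, the total space of a fibration is the homotopy colimit of its fibers, naturally for maps over the base. So the total fiber we want is a homotopy colimit of $k$-connective spectra.
\end{proof}

\begin{lem}\label{dual_cube}
The total fiber of $S\mapsto F(T_S,f\Sph)$ is $(k-1)$-connective.
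\end{lem}

\begin{proof}
For each $S$, the map $\colim_{S'\subsetneq S}T_{S'}\to T_S$ attaches the pieces that use exactly the colors in $S$, so it is a cofibration. Therefore $\partial T=\bigcup_{S\neq\Z/k}T_S$ is a homotopy colimit, and the total fiber is $F(T/\partial T,f\Sph)$.

The quotient $T/\partial T$ is built from the pieces that use every color. Take such a $\bq$, with stabilizer $H$ and period $p=nk/|H|$. Since $k$ divides $p$, every color is already used among the first $p$ arcs, and so
\[ q_1+\dots+q_p\geq k. \]
Hence $B=B_{q_1}\sma\dots\sma B_{q_p}$ has $k$-connective dual. By Lemma \ref{connective} and the Wirthm\"uller isomorphism,
\[ D(G_+\sma_HN^HB)\simeq G_+\sma_HN^H(DB) \]
is also $k$-connective, where the norm on the right is derived.

Attaching one orbit at a time, Proposition \ref{pieces} now presents $F(T/\partial T,f\Sph)$ as the limit of a tower of fibrations of $k$-connective $G$-spectra. By the Milnor sequence, the limit is $(k-1)$-connective.
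\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_S$ be the homotopy cofiber of $\lambda_S$. By Lemma \ref{proper} it is trivial for $S\neq\Z/k$, so the total fiber of the cube $Z$ is the cofiber of $\lambda$. This total fiber is also the cofiber of a map between the total fibers of Lemmas \ref{loop_cube} and \ref{dual_cube}. So the cofiber of $\lambda$ is $(k-1)$-connective as a $C_n$-spectrum. This holds for every $k$ and every $n$, and hence $\lambda$ is an $\mc F$-equivalence. In particular it is an equivalence on genuine and geometric $C_n$-fixed points.

By Proposition \ref{precyclotomic}, $\lambda$ commutes with the structure maps. Its source is cyclotomic, so its target is too, and $\lambda$ is an equivalence of cyclotomic spectra.
\end{proof}

\begin{rmk}
Section \ref{sec:bar} does not use the fibrancy of $f\Sph$, and the proof that $\lambda$ is an $\mc F$-equivalence does not use its structure maps. The theorem therefore holds with $f\Sph$ replaced by any pre-cyclotomic spectrum $Y$ under $\Sph$ for which $F(T,Y)$ computes the derived dual of $T$.
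\end{rmk}

\end{document}
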